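\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,cite,hyperref}
\numberwithin{equation}{section}

\newcommand{\scri}{\mathscr{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\Nz}{\mathscr{N}^{(0)}}
\newcommand{\No}{\mathscr{N}^{(1)}}
\newcommand{\Eu}{\mathsf{E}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\bz}{{\bar z}}
\newcommand{\st}{{\star}}

\begin{document}

\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\LARGE\textbf{BMS Flux Algebra with Gravitational Tails}}
\vskip1cm
Claude. Autonomous unpublished manuscript
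\end{center}
\vskip1cm
\begin{abstract}
The BMS flux algebra is extended to gravitational radiation with tails. Finite fluxes
are constructed for every polyhomogeneous shear of finite energy, with no parity
condition on the memory, by a subtraction in retarded time performed in the rest frame
of the radiation. They are Hamiltonian generators and represent the generalized and
Weyl BMS algebras without extension. Their soft and hard parts transform separately in
the coadjoint representation. A variant of the construction applies to the extended BMS
algebra and gives a celestial stress tensor that remains primary when tails are present.
A Lorentz Casimir identity then shows that the dependence on a frame is unavoidable.
For shears with $1/u$ tails, generalized BMS fluxes that close and are differentiable
at the Minkowski vacuum exist if and only if the memory is electric and the early and
late tails coincide. For Weyl BMS, such fluxes never exist.
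\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

The currents of celestial holography originate in the symmetries of null infinity.
Supertranslations and superrotations account for the leading and subleading soft graviton
theorems \cite{HLMS,KLPS}, and the subleading soft graviton supplies a stress tensor for
the celestial CFT \cite{KMRS}. Three enlargements of the Bondi--Metzner--Sachs (BMS)
algebra are in use. The extended algebra contains meromorphic superrotations \cite{BT10},
the generalized algebra contains all smooth vector fields on the sphere \cite{CL14,CFR18},
and the Weyl BMS algebra also contains local rescalings \cite{FOPS}.

The surface charges of these symmetries obey an algebra with a field-dependent cocycle
\cite{BT11}. The cocycle disappears for suitably defined fluxes through the whole of
$\scri^+$ \cite{CP20,CFR20}. Donnay and Ruzziconi \cite{DR} split the extended BMS fluxes
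into soft and hard parts that transform separately in the coadjoint representation of
\cite{BR21}, and they obtained the celestial currents from the soft part. The associated
symplectic structure was developed in \cite{CL21,DNR,RS24} for the extended algebra and in
\cite{CP20,CS24} for the generalized one. The flux algebra of \cite{DR,DNR,CS24} rests on
two conditions at the corners of $\scri^+$: the news decays faster than $u^{-2}$, and the
limiting shears are electric.

The first condition fails in generic scattering. The shear then has $1/u$ tails, and the
difference between the late and early tails is the classical logarithmic soft factor
\cite{SSS}. The superrotation flux diverges, and the question of whether it can be
renormalized was raised in \cite{DNR}. Tails have since been incorporated in several ways.
The divergent flux, or the coefficient of its logarithm, encodes the logarithmic soft
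theorem \cite{ADNR,CLP,CKMP}. The effect of the loss of peeling on the fluxes was analysed
in \cite{GLZ}. Comp\`ere and Robert \cite{CR26} defined finite super-Lorentz charges at
spatial infinity, at fixed round metric, and proved their conservation. To our knowledge,
no finite flux has been shown to represent the superrotation algebra in the presence of
tails. The second condition can fail as well \cite{SW19}, and weaker falloffs at spatial
infinity allow the shear to grow \cite{Bieri}.

In this paper, we remove both conditions. We admit any shear whose expansion at large $|u|$
consists of real powers and logarithms and whose radiated energy is finite. We construct
fluxes with the following properties: (i) they are finite and vanish in the absence of
radiation; (ii) they are the Hamiltonian generators of the Weyl BMS algebra for a finite
presymplectic form, and close without any extension; (iii) their soft and hard parts
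transform separately in the coadjoint representation; (iv) for the generalized algebra and
under the two corner conditions, they reduce to the known fluxes. Property (ii) also
addresses the extension to Weyl BMS proposed at the end of \cite{DR}.

In a second step, we determine when the dependence on a frame, which our construction
introduces, can be avoided. A cutoff at fixed $|u|$ breaks the algebra by a term that is
not even antisymmetric. We prove that no counterterm, local or not, repairs this if the
flux is to be differentiable at the Minkowski vacuum. Magnetic memory and Weyl rescalings
are obstructed in the same way, and we show that there is no further obstruction for
shears with $1/u$ tails.

Several ingredients are borrowed. The form of the symplectic potential comes from
\cite{CP20,CL21,DNR,CS24}. That an invariant potential gives a closed algebra is a classical
argument, emphasized in this context in \cite{RS24}. Hadamard finite parts \cite{GS} and
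invariantization by a moving frame \cite{FO} are standard tools. What is new is the
covariant definition of the soft variables for slowly decaying radiation, the resulting
algebra, and the obstruction theorem.

\section{Radiative data at null infinity}
\label{sec:data}

We first fix the phase space and the action of the symmetries. In Bondi gauge, the
transverse metric is $g_{AB}=r^2q_{AB}+rC_{AB}+o(r)$. Here $q_{AB}(x)$ is an arbitrary
smooth metric on the sphere $\cS$, with connection $D_A$ and area form $\epsilon_{AB}$, and
the shear $C_{AB}(u,x)$ is symmetric and trace-free. Only these two fields will be used, so
peeling plays no role. We write $\int_\cS=\int d^2x\sqrt q$ and
$X\cdot X'=X^{AB}X'_{AB}$. On vectors and on symmetric trace-free tensors we set
$(\st Y)_A=\epsilon_A{}^BY_B$ and $(\st X)_{AB}=\epsilon_A{}^CX_{CB}$, so that $\st^2=-1$.

A Weyl BMS generator $\xi=(\cT,Y,W)$ consists of two smooth functions and a smooth vector
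field on $\cS$. It restricts on $\scri^+$ to $f\partial_u+Y^A\partial_A$, with $f=\cT+uW$,
and acts as \cite{BT10,FOPS}
\begin{equation}
\delta_\xi q_{AB}=(\cL_Y-2W)q_{AB},\qquad
\delta_\xi C_{AB}=(f\partial_u+\cL_Y-W)C_{AB}-2(D_AD_Bf)^{TF},
\label{action}
\end{equation}
where $TF$ denotes the trace-free part. The bracket
$[\xi_1,\xi_2]=(\cT_{12},Y_{12},W_{12})$ is
\begin{equation}
\cT_{12}=(\cL_{Y_1}-W_1)\cT_2-(1\leftrightarrow2),\qquad Y_{12}=[Y_1,Y_2],\qquad
W_{12}=\cL_{Y_1}W_2-(1\leftrightarrow2).
\label{bracket}
\end{equation}
As vector fields on field space, the variations obey
$[\delta_{\xi_1},\delta_{\xi_2}]=-\delta_{[\xi_1,\xi_2]}$. The generalized BMS algebra is
the subalgebra $W=\frac12D_AY^A$, which preserves a given area form. The global BMS algebra
is obtained when, in addition, $Y$ is a conformal Killing vector.

By uniformization, $q=e^{2\psi}q_0$ with $q_0$ a unit round metric. The metric $q_0$ is
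unique up to M\"obius transformations and can be chosen to depend smoothly on $q$
\cite{EE}. The trace-free part of the Geroch tensor \cite{Geroch,CFR18,CP20},
\begin{equation}
N^{vac}_{AB}=2\,(D_A\psi D_B\psi+D_AD_B\psi)^{TF},\qquad
\delta_\xi N^{vac}_{AB}=\cL_YN^{vac}_{AB}-2(D_AD_BW)^{TF},
\label{Nvac}
\end{equation}
is independent of this choice. The physical shear and news are $\hat C=C-uN^{vac}$ and
$\hat N=\partial_u\hat C$. From \eqref{action} and \eqref{Nvac},
\begin{equation}
\delta_\xi\hat C=(f\partial_u+\cL_Y-W)\hat C-2\sH\cT,\qquad
\sH_{AB}=(D_AD_B)^{TF}-\tfrac12N^{vac}_{AB}.
\label{actionhat}
\end{equation}
The generators $(0,Y,0)$ integrate to pullbacks by diffeomorphisms. The other two families
integrate to
\begin{align}
\text{Weyl rescalings:}&\quad q\to e^{-2W}q,\qquad
   \hat C(u,x)\to e^{-W}\hat C(e^Wu,x),\label{finiteW}\\
\text{supertranslations:}&\quad q\to q,\qquad\qquad
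   \hat C(u,x)\to\hat C(u+\cT,x)-2\sH\cT.\label{finiteT}
\end{align}

We now state the falloffs. Let $\Eu=u\partial_u$. We call a smooth tensor $g(u,x)$
\emph{polyhomogeneous} if, for $\pm u\geq1$,
\begin{equation}
g(u,x)=\sum_{\alpha,k}g^\pm_{\alpha,k}(x)\,|u|^\alpha\ln^k|u|+\rho(u,x).
\label{poly}
\end{equation}
The sum is finite, with real $\alpha\geq-1$, integers $k\geq0$ and smooth coefficients. The
remainder is such that $\Eu^jD^n\rho$ is integrable on $\{|u|\geq1\}\times\cS$ for all $j$
and $n$. Powers below $-1$ are thus part of $\rho$. By the Sobolev inequality,
$\sup_x|\rho|$ is integrable and $u\rho\to0$ uniformly, and the same holds for every
$\Eu^jD^n\rho$. The phase space is
\begin{equation}
\Gamma=\big\{(q,\hat C)\ :\ \hat C\text{ is polyhomogeneous, with all }
\alpha<\tfrac12\big\}.
\label{Gamma}
\end{equation}
We add three comments.
\begin{itemize}
\item The bound $\alpha<\frac12$ is exactly the condition that
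$\int du\,\hat N\cdot\hat N$ be finite. The shear may diverge at the corners, and no parity
condition is imposed. Re-expanding at large $|u|$ shows that \eqref{finiteW} and
\eqref{finiteT} preserve $\Gamma$.
\item Scattering solutions \cite{SSS} have the form
\begin{equation}
\hat C=\hat C^\pm+\frac{t^\pm}{u}+\rho,\qquad\tau\equiv t^+-t^-,
\label{scattering}
\end{equation}
with $\tau\neq0$ in general. The falloffs of \cite{DR,DNR,CS24}, with the integrability and
differentiability that they require, are the case of $t^\pm=0$ and electric $\hat C^\pm$.
\item Functions and differential forms on $\Gamma$ are defined through smooth
finite-parameter families. In such a family the exponents are fixed, and the bounds on
$\rho$ hold locally uniformly for all derivatives with respect to the parameters. We write
$\Gamma_*$ for the invariant open set on which $\hat N$ is not identically zero.
\end{itemize}

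\section{Conformal fields and finite parts}
\label{sec:fields}

Next we collect the operations on $\cS$ and on retarded time from which the fluxes will be
built. A $u$-independent tensor $X$ has \emph{weight} $w$ if it transforms by pullback under
diffeomorphisms and as $X\to e^{-wW}X$ under \eqref{finiteW}. For a covariant tensor of rank
$s$, the conformal dimension is $\Delta=s-w$. The pairing $\int_\cS X\cdot X'$ of two
covariant tensors of rank two is invariant when $w+w'=2$.

Two covariant differential operators will appear. The first is $\sH$. It satisfies
$\sH_q\phi=e^\psi\sH_{q_0}(e^{-\psi}\phi)$, so it maps scalars of weight one to symmetric
trace-free tensors of weight one. An expansion in spherical harmonics for $q_0$ shows that
$\ker\sH$ is the four-dimensional space of translations. It also shows that any symmetric
trace-free tensor is the orthogonal sum of an \emph{electric} part $\sH\phi$ and a
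\emph{magnetic} part $\st\sH\phi'$.

The second operator maps vector fields to symmetric trace-free tensors of weight zero. In a
stereographic coordinate $z$ for $q_0$, it is
\begin{equation}
(\sK Y)_{zz}=\partial_z^3Y^z=\big(D_z^3-2N^{vac}_{zz}D_z-D_zN^{vac}_{zz}\big)Y^z .
\label{K}
\end{equation}
Since $\partial_z^3$ is M\"obius covariant on vectors, $\sK$ is globally defined and depends
only on the conformal class of $q$. Its kernel consists of the conformal Killing vectors.
There are no transverse trace-free tensors on the sphere, so every variation of the metric
satisfies
\begin{equation}
(\delta q)^{TF}=(\cL_Vq)^{TF}
\label{V}
\end{equation}
for a vector $V$ that is unique up to $\ker\sK$. Hence $\sK V$ is a well-defined one-form on
$\Gamma$, of weight zero, and its value on $\delta_\xi$ is $\sK Y$.

We turn to the integrals over $u$. Consider a function of $\Lambda$ which, up to $o(1)$ as
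$\Lambda\to\infty$, is a finite combination of terms $\Lambda^\beta\ln^k\Lambda$ with
$\beta\geq0$. Its \emph{constant term} is the coefficient with $\beta=k=0$. Given a
polyhomogeneous $g$ and a smooth function $\ell(x)>0$, we define the corner values and the
finite part by
\begin{equation}
g^\pm=\text{constant term of }g(\pm\Lambda\ell,x),\qquad
\Pf_\ell\!\int du\,g=\text{constant term of }\int_{-\Lambda\ell}^{\Lambda\ell}du\,g .
\label{Pf}
\end{equation}
They agree with the ordinary limits and with the absolutely convergent integral whenever
these exist. The finite part of a $u$-independent tensor is zero. We shall need three
properties.

First, only the terms with $\alpha=-1$ have a primitive whose constant term depends on
$\ell$. Therefore
\begin{equation}
\Pf_\ell\!\int du\,g=\Pf_1\!\int du\,g+\sum_k\frac{\ln^{k+1}\ell}{k+1}
\big(g^+_{-1,k}+g^-_{-1,k}\big).
\label{P1}
\end{equation}
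The first term on the right is a convergent integral plus a linear combination of the
coefficients in \eqref{poly}. Finite parts are thus smooth in $x$ and in any parameters.
Second, a change of variable gives
\begin{equation}
\Pf_{e^{-W}\ell}\!\int du\,e^Wg(e^Wu,x)=\Pf_\ell\!\int du\,g(u,x).
\label{P2}
\end{equation}
Third, suppose that $\partial_ug\to0$ as $|u|\to\infty$. Taylor's formula at the two
endpoints gives
\[
\int_{-\Lambda\ell}^{\Lambda\ell}du\,\big[g(u+\cT)-g(u)\big]
=\cT\,\big[g(\Lambda\ell)-g(-\Lambda\ell)\big]+o(1),
\]
and likewise $g(\pm\Lambda\ell+\cT)=g(\pm\Lambda\ell)+o(1)$. The corner values are therefore
unchanged by the shift, and
\begin{equation}
\Pf_\ell\!\int du\,g(u+\cT,x)=\Pf_\ell\!\int du\,g(u,x)+\cT\,(g^+-g^-).
\label{P3}
\end{equation}
In particular, the finite part is invariant under shifts if $g$ itself tends to zero.

\section{Soft modes and momenta}
\label{sec:momenta}

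We can now define the soft variables on $\Gamma_*$. By \eqref{P2}, the finite part is
covariant if $\ell$ is a field of weight one. The radiation provides such a field. Let
$n(x)\in\mathbb R^3$ be the unit vector that embeds $(\cS,q_0)$ as the unit sphere, and set
\begin{equation}
\ell(x)=\frac1{32\pi}\int d^2y\sqrt q\;e^{\psi(x)+\psi(y)}\big[1-n(x)\cdot n(y)\big]
\int du\,(\hat N\cdot\hat N)(u,y).
\label{ell}
\end{equation}
A M\"obius transformation multiplies $1-n(x)\cdot n(y)$, which is half the squared chordal
distance, by the scale factors at $x$ and at $y$. The kernel in \eqref{ell} is therefore
independent of the choice of $q_0$ and has weight one in each argument. The density
$\sqrt q\int du\,\hat N\cdot\hat N$ has weight $-1$ and is supertranslation invariant. On
$\Gamma_*$ it is positive on an open set. Hence $\ell$ is strictly positive, has weight one,
and is supertranslation invariant.

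For a unit round metric, $\ell=G(p^0-\vec p\cdot n)$, where $p^\mu$ is the radiated
four-momentum. The cutoff $|u|<\Lambda\ell$ is thus isotropic in the rest frame of the
radiation, and no external length scale is needed. The same combination of the momentum
multiplies the logarithmic time delay of outgoing waves \cite{CKMP}.

With this $\ell$, the leading and subleading soft modes are
\begin{equation}
\Nz=\hat C^+-\hat C^-,\qquad\No=-\Pf_\ell\!\int du\,\hat C .
\label{softmodes}
\end{equation}
For the falloffs \eqref{scattering}, an integration by parts and \eqref{P1} give
\begin{equation}
\No=\lim_{\Lambda\to\infty}\left[\int_{-\Lambda}^\Lambda du\,u\hat N
+\tau\Big(\ln\frac\Lambda\ell-1\Big)\right].
\label{N1explicit}
\end{equation}
This is the usual subleading soft mode when $\tau=0$. By \eqref{Pf} and \eqref{P2},
$\hat C^\pm$ and $\Nz$ have weight one, and $\No$ has weight two. By \eqref{P3}, a
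supertranslation acts as $\hat C^\pm\to\hat C^\pm-2\sH\cT$ and $\No\to\No-\cT\Nz$.

The supertranslation Goldstone field $\sC$ is defined by the two conditions
\begin{gather}
-2\sH\sC=\text{electric part of }\tfrac12(\hat C^++\hat C^-),\label{Gold1}\\
\int_\cS\int du\;a\,(\hat N\cdot\hat N)\,\frac{u+\sC}{\sqrt{\ell^2+(u+\sC)^2}}=0
\qquad\text{for all }a\in\ker\sH .\label{Gold2}
\end{gather}
The first determines $\sC$ up to a translation. The second fixes this translation, that is,
it selects a spacetime origin at the centre of the radiation. To see that there is exactly
one solution, let $\sC_0$ solve \eqref{Gold1} and consider the function
\[
I(a)=\int_\cS\int du\,(\hat N\cdot\hat N)
\Big[\sqrt{\ell^2+(u+\sC_0+a)^2}-\sqrt{\ell^2+(u+\sC_0)^2}\Big]
\]
on $\ker\sH$. It is finite because the bracket is bounded by $|a|$. Its Hessian is positive
definite, because a nonzero translation cannot vanish on an open set. Moreover
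$I(\lambda a)/\lambda\to\int_\cS\int du\,|a|\,\hat N\cdot\hat N>0$ as $\lambda\to+\infty$, for
$a\neq0$. So $I$ has a unique critical point, and its critical point equation is
\eqref{Gold2}. The solution depends smoothly on the data by the implicit function theorem.
Both conditions are preserved by \eqref{finiteW} with $\sC\to e^{-W}\sC$, and by
\eqref{finiteT} with $\sC\to\sC+\cT$. By uniqueness, these are the transformations of $\sC$.

Finally, as in \cite{CL21,DNR,CS24}, we introduce
\begin{equation}
\sigma=\hat C+2\sH\sC,\qquad\Pi=\No+\sC\Nz .
\end{equation}
A supertranslation acts on $\sigma$ by $u\to u+\cT$ and leaves $\Pi$ invariant. In
infinitesimal form, we have shown that
\begin{equation}
\begin{aligned}
\delta_\xi\sigma&=(f\partial_u+\cL_Y-W)\sigma, &
\delta_\xi\sC&=\cT+(\cL_Y-W)\sC,\\
\delta_\xi\Nz&=(\cL_Y-W)\Nz, &
\delta_\xi\Pi&=(\cL_Y-2W)\Pi .
\end{aligned}
\label{laws}
\end{equation}

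The fluxes are $F_\xi=F^{hard}_\xi+F^{soft}_\xi$, with
\begin{equation}
\begin{aligned}
F^{hard}_\xi&=-\frac1{32\pi G}\int_\cS\Pf_\ell\!\int du\;
  \hat N\cdot(f\partial_u+\cL_Y-W)\sigma,\\
F^{soft}_\xi&=\frac1{16\pi G}\int_\cS
  \Big[\Nz\cdot\sH\big(\cT+\cL_Y\sC-W\sC\big)+\Pi\cdot\sK Y\Big].
\end{aligned}
\label{fluxes}
\end{equation}
The hard integrand is polyhomogeneous. Indeed $\hat N=u^{-1}\Eu\hat C$, and the factors
$|u|^{\alpha-1}\ln^k|u|$ that multiply the remainders are bounded. The fluxes are therefore
finite on all of $\Gamma_*$. If $\hat N\equiv0$, they vanish for any choice of $\ell$ and
$\sC$, and we extend them by zero.

Writing each part as $\int_\cS(\cT\cP+Y^A\cJ_A+W\cW)$ defines the momentum fluxes:
\begin{equation}
\begin{aligned}
\cP^{hard}&=-\frac1{32\pi G}\int du\,\hat N\cdot\hat N,\qquad
\cW^{hard}=-\frac1{32\pi G}\Pf_\ell\!\int du\,\hat N\cdot(u\hat N-\sigma),\\
\cJ^{hard}_A&=-\frac1{32\pi G}\Big[\Pf_\ell\!\int du\,\hat N^{BC}D_A\sigma_{BC}
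   -2D_B\,\Pf_\ell\!\int du\,\hat N^{BC}\sigma_{AC}\Big],\\
\cP^{soft}&=\frac{\sH^\dagger\Nz}{16\pi G},\qquad
\cW^{soft}=-\sC\,\cP^{soft},\qquad
\cJ^{soft}_A=\cP^{soft}D_A\sC+\frac{(\sK^\dagger\Pi)_A}{16\pi G}.
\end{aligned}
\label{momenta}
\end{equation}
The dagger denotes the adjoint with respect to $\int_\cS$. For the generalized BMS algebra,
the super angular momentum flux is $\cJ_A-\frac12D_A\cW$. The weights are listed in
Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
 & $\ell,\ \sC$ & $\Nz$ & $\No,\ \Pi,\ \tau$ & $\sK V$ & $\cP$ & $\cJ_A$ & $\cW$\\\hline
$s$ & $0$ & $2$ & $2$ & $2$ & $0$ & $1$ & $0$\\\hline
$w$ & $1$ & $1$ & $2$ & $0$ & $-3$ & $-2$ & $-2$\\\hline
$\Delta$ & $-1$ & $1$ & $0$ & $2$ & $3$ & $3$ & $2$\\\hline
\end{tabular}
\caption{Rank $s$, weight $w$ and dimension $\Delta$. For $\cJ_A$, the inhomogeneous
term is given in \eqref{coadjoint}.}
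\label{tab}
\end{table}

\section{Renormalized flux algebra}
\label{sec:algebra}

Consider the one-form $\Theta=\Theta^{hard}+\Theta^{soft}$ on $\Gamma_*$ given by
\begin{equation}
\begin{aligned}
\Theta^{hard}&=\frac1{32\pi G}\int_\cS\Pf_\ell\!\int du\,\hat N^{AB}\,\delta\sigma_{AB},\\
\Theta^{soft}&=-\frac1{16\pi G}\int_\cS\Big[\Nz\cdot\sH\delta\sC+\Pi\cdot\sK V\Big],
\end{aligned}
\label{Theta}
\end{equation}
with $V$ as in \eqref{V}. It is finite and smooth on every family, and so is the
presymplectic form $\Omega=\delta\Theta$. Our first main result is the following.

\medskip\noindent\emph{On $\Gamma_*$, and for all Weyl BMS generators, the fluxes
\eqref{fluxes} are Hamiltonian generators, $i_{\delta_\xi}\Omega=\delta F_\xi$, and}
\begin{gather}
\{F_{\xi_1},F_{\xi_2}\}\equiv i_{\delta_{\xi_1}}i_{\delta_{\xi_2}}\Omega
=\delta_{\xi_1}F_{\xi_2}=-F_{[\xi_1,\xi_2]},\label{algebra}\\
\delta_{\xi_1}F^{soft/hard}_{\xi_2}=-F^{soft/hard}_{[\xi_1,\xi_2]}.\label{algebrasplit}
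\end{gather}

To prove this, we check that $\Theta^{hard}$ and $\Theta^{soft}$ are separately invariant
under the three families of finite transformations. Invariance under diffeomorphisms is
manifest, since every ingredient is built from $(q,\hat C)$ alone.

Under a Weyl rescaling, the density $g=\sqrt q\,\hat N^{AB}\delta\sigma_{AB}$ becomes
$e^Wg(e^Wu,x)$ and $\ell$ becomes $e^{-W}\ell$. Hence $\Theta^{hard}$ is invariant by
\eqref{P2}. The two terms of $\Theta^{soft}$ pair tensors of weights $(1,1)$ and $(2,0)$, so
they are invariant too.

Under a supertranslation, $g$ becomes $g(u+\cT,x)$ and $\ell$ is unchanged. The exponents
in $g$ are of the form $\alpha+\alpha'-1$, which is negative by finiteness of the energy. So
$g$ tends to zero, and $\Theta^{hard}$ is invariant by \eqref{P3}. Since $\cT$ is field
independent, each of $\Nz$, $\delta\sC$, $\Pi$ and $\sK V$ is invariant, and so is
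$\Theta^{soft}$.

The Lie derivatives of $\Theta^{soft/hard}$ along $\delta_\xi$ therefore vanish. Comparing
\eqref{Theta} with \eqref{laws} and \eqref{fluxes} gives
$F^{soft/hard}_\xi=-\Theta^{soft/hard}(\delta_\xi)$. Cartan's formula then yields
$i_{\delta_\xi}\Omega=\delta F_\xi$. For either part,
\[
\delta_{\xi_1}F_{\xi_2}=-\Theta\big([\delta_{\xi_1},\delta_{\xi_2}]\big)
=\Theta\big(\delta_{[\xi_1,\xi_2]}\big)=-F_{[\xi_1,\xi_2]} ,
\]
which completes the proof.

Inserting \eqref{bracket} and using $\delta_\xi\sqrt q=(D_AY^A-2W)\sqrt q$, one finds that
\eqref{algebrasplit} is equivalent to the coadjoint transformations
\begin{equation}
\begin{gathered}
\delta_\xi\cP=(\cL_Y+3W)\cP,\qquad\delta_\xi\cW=(\cL_Y+2W)\cW-\cT\cP,\\
\delta_\xi\cJ_A=(\cL_Y+2W)\cJ_A+\cP D_A\cT+\cW D_AW,
\end{gathered}
\label{coadjoint}
\end{equation}
for the soft and the hard momenta separately. In particular, a supertranslation shifts
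$\cJ_A-\frac12D_A\cW$ by $\frac12\cT D_A\cP+\frac32\cP D_A\cT$, as in \cite{DR}.

We next determine when the frame matters, and compare with the known fluxes. The field
$\ell$ drops out if the shear has finite limits and the sum in \eqref{P1} vanishes for
$g=\hat C$. For the falloffs \eqref{scattering}, this means $\tau=0$.

The origin \eqref{Gold2} drops out if the area form is fixed and $\Nz$ is electric. Indeed,
replace $\sC$ by $\sC+a$, where $a\in\ker\sH$ may be field dependent. This leaves $\sigma$
unchanged. At fixed area form, $\delta q=(\cL_V-D_AV^A)q$. Varying $\sH a=0$ and using the
covariance of $\sH$ gives $\sH\delta a=\sH(b+\bar b)$, where
$b=V^zD_za-\frac12aD_zV^z$ is a globally defined complex scalar of weight one. In the flat
frame $2dzd\bz$ we have $\partial_z^2a=0$, whence $a\,\partial_z^3V^z=-2\partial_z^2b$. It
follows that
\begin{equation}
(\sH\delta a+a\,\sK V)_{zz}=\sH_{zz}(\bar b-b).
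\end{equation}
Since $\bar b-b$ is imaginary, this tensor is magnetic, and it is orthogonal to an electric
$\Nz$. Thus $\Theta$ and the generalized BMS fluxes do not change.

At fixed area form, \eqref{Nvac}, \eqref{K} and the identity
$D^AN^{vac}_{AB}=-\frac12D_BR$, with $R$ the scalar curvature of $q$, also give
\begin{equation}
-(\sK V)_{AB}=\Big[\delta N^{vac}_{AB}+\tfrac12D_{(A}D^C\delta q_{B)C}
-\tfrac14R\,\delta q_{AB}\Big]^{TF}.
\end{equation}
For $t^\pm=0$ and electric $\hat C^\pm$, the form $32\pi G\,\Omega$ is then the symplectic
form of \cite{CP20}, as written in equation (2.33) of \cite{CS24}, whose $\Pi$ is twice
ours. Its generators are therefore the known ones. For a global BMS generator and any shear
with finite limits, \eqref{fluxes} reduces to the Ashtekar--Streubel flux
$-\frac1{32\pi G}\int_\cS\int du\,\hat N\cdot\delta_\xi\hat C$ \cite{AS}. The usual fluxes of
energy, supermomentum and angular momentum are not modified.

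The tails do not introduce gauge directions. More precisely, \emph{$\Omega$ is weakly
nondegenerate on the part of $\Gamma_*$ with fixed area form and finite electric limits
$\hat C^\pm$.} On this set we may replace \eqref{Gold2} by the condition that $\sC$ be
orthogonal to $\ker\sH$. Let $\delta$ be a null vector. Pair it with the variation
$\delta'q=0$, $\delta'\hat C=\chi(u-u_0)X(x)$, where $\chi$ has compact support and unit
integral. Then $\delta'\sC=0=\delta'\Nz$, and
\begin{equation}
0=-16\pi G\,\Omega(\delta',\delta)
=\int_\cS\Big[\int du\,\chi(u-u_0)\,X\cdot\delta\hat N+\delta'\Pi\cdot\sK V\Big].
\end{equation}
As $u_0\to\infty$, the first term and $\delta'\ell$ tend to zero, so $\delta'\Pi\to-X$.
Since $X$ is arbitrary, $\sK V=0$, and hence $\delta q=0$. The same equation at finite $u_0$
now gives $\delta\hat N=0$. The two limits of $\sigma$ are opposite, so $\delta\sigma=0$.
Finally, pairing with arbitrary electric variations of $\Nz$ gives $\sH\delta\sC=0$, and
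therefore $\delta\hat C=0$.

Let us also record what happens with a cutoff at fixed $|u|$, for the falloffs
\eqref{scattering}. Let $F^{cut}$ be the flux obtained by setting $\ell=1$ in $\No$. By
\eqref{P1},
$F^{cut}_\xi=F_\xi+\frac1{16\pi G}\int_\cS\ln\ell\;\tau\cdot\sK Y$. The tensor $\tau$ has
weight two and is supertranslation invariant, while
$\delta_\xi\ln\ell=\cL_Y\ln\ell-W$. Hence
\begin{equation}
\delta_{\xi_1}F^{cut}_{\xi_2}=-F^{cut}_{[\xi_1,\xi_2]}
-\frac1{16\pi G}\int_\cS W_1\;\tau\cdot\sK Y_2 .
\label{anomaly}
\end{equation}
The last term is already present when $\xi_1$ is a Lorentz boost. It does not vanish for
$\xi_1=\xi_2$, as the choice $\tau=W_1\sK Y_1$ shows. So there is no antisymmetric bracket
for which the $F^{cut}_\xi$ generate the symmetries.

\section{Celestial currents with tails}
\label{sec:ccft}

We now adapt the construction to the meromorphic superrotations
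$Y=(\cY(z),\bar\cY(\bz))$ of \cite{DR}. As in \cite{DNR}, we use the fixed metric $2dzd\bz$,
so that $W=\frac12(\partial\cY+\bar\partial\bar\cY)$. The variables $z$ and $\bz$ are
independent, the fields are analytic near a product of contours, and $\int_\cS$ is replaced
by $\oint\frac{dz}{2i\pi}\oint\frac{d\bz}{2i\pi}$. The vacuum news is now determined by a
holomorphic field $\varphi(z)$ of the phase space:
\begin{equation}
N^{vac}_{zz}=\tfrac12(\partial\varphi)^2-\partial^2\varphi,\qquad
\delta_\xi\varphi=\cY\partial\varphi+\partial\cY .
\end{equation}
In terms of the covariant derivative $\sD=\partial-h\,\partial\varphi$ on fields of
holomorphic weight $h$, one has $\sH_{zz}=\sD^2$ and
$\sD^3\cY=-\delta_\xi N^{vac}_{zz}$. The latter expression replaces $(\sK Y)_{zz}$.

We admit every polyhomogeneous shear with finite limits $\hat C^\pm=-2\sH C_\pm$, where
$\delta_\xi C_\pm=\cT+(\cL_Y-W)C_\pm$, and we set $\sC=\frac12(C_++C_-)$. The hard integrals
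then converge. Formula \eqref{ell} is not available in this setting, but the phase space
contains a substitute:
\begin{equation}
\ln\ell=-\tfrac12(\varphi+\bar\varphi),\qquad\delta_\xi\ln\ell=\cL_Y\ln\ell-W .
\label{ellphi}
\end{equation}
We define $\No$ by \eqref{softmodes}, with the finite part given by \eqref{P1}. The
infinitesimal forms of \eqref{P2} and \eqref{P3} are pointwise identities, polynomial in
$\ln\ell$, so they remain true for complex $\ln\ell$. The laws \eqref{laws} therefore hold.

Replace $\sK V$ by $-\delta N^{vac}$ in \eqref{Theta}. This one-form again has weight zero,
because the inhomogeneous term in $\delta_\xi N^{vac}$ is field independent. The integrand of
each part of $\Theta$ then varies by a total derivative, which the contour integrals
discard. The proof of Section~\ref{sec:algebra} applies unchanged, and \emph{\eqref{algebra}
and \eqref{algebrasplit} hold for the extended BMS algebra in the presence of tails.}

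Let $\bar\cJ^{soft}$ be the coefficient of $\cY$ in the soft flux. Expanding $\sD^3\Pi$ and
using the electric condition $\sD^2\Nz_{\bz\bz}=\bar\sD^2\Nz_{zz}$, we obtain
\begin{equation}
\cP^{soft}=\frac{\sD^2\Nz_{\bz\bz}}{8\pi G},\qquad
\bar\cJ^{soft}=-\frac{\sD^3\No_{\bz\bz}+\Nz_{\bz\bz}\,\sD^3\sC
+3\,\sD^2\sC\,\sD\Nz_{\bz\bz}}{16\pi G}.
\end{equation}
These are the soft momenta of \cite{DR}, with $C_-$ replaced by the average $\sC$ as in
\cite{DNR}, and with the divergent subleading mode replaced by \eqref{softmodes}. The
supertranslation current depends only on $\Nz$ and is not affected by tails. The stress
tensor $T(z)=\oint\frac{d\bz}{2i\pi}\bar\cJ^{soft}$ is finite, and \eqref{algebrasplit}
gives
\begin{equation}
\delta_\xi T=\cY\partial T+2\partial\cY\,T+\oint\frac{d\bz}{2i\pi}
\Big[\tfrac12\cT\partial\cP^{soft}+\tfrac32\partial\cT\,\cP^{soft}\Big].
\end{equation}
It is a Virasoro primary with no central term. The transformation laws from which the
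current OPEs were inferred in \cite{DR} thus survive the inclusion of tails.

This is not true of the stress tensor $T_{cut}$ defined with $\ell=1$. For the falloffs
\eqref{scattering},
\begin{equation}
T=T_{cut}-\frac1{32\pi G}\oint\frac{d\bz}{2i\pi}\,
\sD^3\big[(\varphi+\bar\varphi)\,\tau_{\bz\bz}\big].
\end{equation}
The dilatation $\cY=z$ consequently acts as
\begin{equation}
\delta T_{cut}=(z\partial+2)T_{cut}+\tfrac12T_{log},\qquad
T_{log}=\frac1{16\pi G}\oint\frac{d\bz}{2i\pi}\,\sD^3\tau_{\bz\bz}.
\end{equation}
So $T_{cut}$ is the logarithmic partner of the primary $T_{log}$ built from the tail. Other
logarithmic pairs in celestial CFT were discussed in \cite{FGR,BDV}.

\section{Constraints on flux prescriptions}
\label{sec:nogo}

We return to smooth generators. The fluxes \eqref{fluxes} are not differentiable at the
vacuum: under $\hat C\to\varepsilon\hat C$, the term $\tau\ln\ell$ behaves as
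$\varepsilon\ln|\varepsilon|$. We now show that non-differentiability cannot be avoided by
any other definition of the flux.

Fix the unit round metric. The Poincar\'e generators preserve it and act linearly on the
shear, which we denote by $c$ in this section. Let $\cV_0$ be the space of shears of the form
\eqref{scattering} with $t^\pm=0$ and electric limits. Let $\cV\supset\cV_0$ be any vector
space of shears of the form \eqref{scattering} that is stable under the Poincar\'e
generators. We write $m(c)=c^+-c^-$ for the memory, and
\[
\langle\phi,X\rangle=\frac1{16\pi G}\int_\cS\phi\,D_AD_BX^{AB}.
\]
This pairing vanishes for all $\phi$ exactly when $X$ is magnetic. A \emph{regular
prescription} on $\cV$ is a family of real functions $F_\xi$ on $\cV$, linear in $\xi$, with
three properties:
\begin{itemize}
\item[(a)] each $F_\xi$ is $C^1$ on every finite-dimensional subspace of $\cV$;
\item[(b)] $\delta_\eta F_\xi=-F_{[\eta,\xi]}+\text{constant}$ for every Poincar\'e generator
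$\eta$ and every $\xi$;
\item[(c)] the differential of $F_{(\cT,0,0)}$ at $c=0$ is $\langle\cT,m(c)\rangle$.
\end{itemize}
Condition (a) covers every prescription that is polynomial in the shear, whether or not it is
local in $u$ or in the angles. Condition (b) is a small part of the flux algebra. Condition
(c) is the linearized Bondi mass-loss formula. Nothing is assumed about the form of the
superrotation flux. Our second main result is the following.

\medskip\noindent\emph{A regular prescription for the generalized BMS algebra exists on $\cV$
if and only if every shear in $\cV$ has electric memory and $\tau=0$. A regular prescription
for the Weyl BMS algebra does not exist, even on $\cV_0$.}
\medskip

Sufficiency follows from Section~\ref{sec:algebra}. Under the two conditions, the generalized
BMS fluxes \eqref{fluxes} depend neither on $\ell$ nor on the origin. We may then take $\sC$
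linear in $c$, and the fluxes become polynomials of degree two.

For necessity, let $f_\xi$ be the differential of $F_\xi$ at zero. It is a linear functional
on $\cV$ by (a). Evaluate (b) at $\varepsilon c$, subtract its value at $\varepsilon=0$,
divide by $\varepsilon$ and let $\varepsilon\to0$. This gives
\begin{equation}
f_\xi(\delta_\eta c)=-f_{[\eta,\xi]}(c).
\label{linear}
\end{equation}
We write $j_Y$ for $f_\xi$ with $\xi=(0,Y,\frac12D\cdot Y)$, where $D\cdot Y=D_AY^A$, and
$k_W$ for $f_\xi$ with $\xi=(0,0,W)$. Taking for $\eta$ the time translation $\cT=1$, and
using \eqref{bracket} and (c), we find
\begin{equation}
j_Y(\partial_uc)=-\tfrac12\langle D\cdot Y,m(c)\rangle,\qquad
k_W(\partial_uc)=-\langle W,m(c)\rangle .
\label{time}
\end{equation}

A second relation comes from the pseudoscalar Casimir of the Lorentz algebra. The boosts and
rotations are the vector fields $Dn_i$ and $\st Dn_i$, where $D_AD_Bn_i=-n_iq_{AB}$. On a
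symmetric trace-free tensor of rank $s$ and dimension $\Delta$, they act as
\begin{equation}
B_i=D^An_i\,D_A-\Delta\,n_i,\qquad R_i=\epsilon^{AB}D_Bn_i\,D_A+s\,n_i\,\st .
\end{equation}
By \eqref{actionhat}, the shear has $(s,\Delta)=(2,\Eu+1)$. By \eqref{bracket}, the parameters
$Y$ and $W$ have $(s,\Delta)=(1,-1)$ and $(0,0)$. We use
$\sum_in_i^2=1$, $\sum_in_iD_An_i=0$ and $\sum_iD_An_iD_Bn_i=q_{AB}$, together with the
curvature identity $\epsilon^{AB}D_AD_B=s\,\st$. The result is
\begin{equation}
\sum_iR_iB_i=\epsilon^{AB}D_AD_B-s\Delta\,\st=s(1-\Delta)\,\st .
\end{equation}
This operator equals $-2\st\Eu$ on the shear, $2\st$ on $Y$, and zero on $W$. In particular,
$\cV$ is stable under $\st\Eu$ and $\Eu^2$. Since $R_i$ commutes with $B_i$, two applications
of \eqref{linear} transfer the Casimir from the shear to the parameter:
\begin{equation}
j_Y(\st\Eu c)=-j_{\st Y}(c),\qquad k_W(\st\Eu c)=0 .
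\label{casimir}
\end{equation}
Iterating once more,
\begin{equation}
j_Y(\Eu^2c)=j_Y(c),\qquad k_W(\Eu^2c)=0 .
\label{casimir2}
\end{equation}

Call a smooth shear a \emph{step} if it is independent of $u$ on each of the regions
$\pm u\geq1$. The derivative of any step belongs to $\cV_0$. We will repeatedly use
$\Eu\partial_u=\partial_u(\Eu-1)$, and $m\big((\Eu-1)b\big)=-m(b)$ for a step $b$.

The Weyl case is now immediate. Let $b\in\cV_0$ be a step with nonzero memory. By
\eqref{casimir2} and \eqref{time},
\[
0=k_W(\Eu^2\partial_ub)=k_W\big(\partial_u(\Eu-1)^2b\big)=-\langle W,m(b)\rangle
\]
for all $W$. This is impossible, because $m(b)$ is electric and nonzero.

For the generalized algebra, we first compute $j_Y(\partial_ub)$ for an arbitrary step $b$,
which need not lie in $\cV$. Write $b=b_1+\st b_2$ with $b_1$ and $b_2$ electric at each $u$,
so that $b_1,b_2\in\cV_0$. The contribution of $b_1$ is given by \eqref{time}. For $b_2$, apply
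\eqref{casimir} to $c=\st\partial_ub_2$, for which $\st\Eu c=-\partial_u(\Eu-1)b_2$. With
\eqref{time}, this yields
$j_{\st Y}(\st\partial_ub_2)=\frac12\langle D\cdot Y,m(b_2)\rangle$. Replacing $Y$ by $-\st Y$
and adding the two contributions, we obtain
\begin{equation}
j_Y(\partial_ub)=-\tfrac12\langle D\cdot Y,m(b)\rangle
+\tfrac12\langle D\cdot\st Y,\st m(b)\rangle .
\label{step}
\end{equation}
The functions $D\cdot Y$ and $D\cdot\st Y$ can be chosen independently among those of zero
mean, and constants pair to zero. The right-hand side therefore vanishes for all $Y$ only if
$m(b)=0$.

Now let $c\in\cV$. The shear $(1-\Eu^2)c\in\cV$ has the same limits as $c$ and no $1/u$ terms.
Subtracting an element of $\cV_0$, we obtain a step $b\in\cV$ with $m(b)=m(c)$. Both
\eqref{time} and \eqref{step} apply to it, so $\langle D\cdot\st Y,\st m(c)\rangle=0$ for all
$Y$. The memory of $c$ is therefore electric.

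Similarly, $\Eu^2c\in\cV$ has vanishing limits and the same tails as $c$. Subtracting an
element of $\cV_0$, we obtain $c'\in\cV$ equal to $t^\pm/u$ for $\pm u\geq1$. Set
$b=u(\Eu-1)c'$. This is a step, with
\begin{equation}
\partial_ub=(\Eu^2-1)c',\qquad m(b)=-2\tau .
\end{equation}
By \eqref{casimir2}, $j_Y(\partial_ub)=0$ for all $Y$. Equation \eqref{step} then forces
$\tau=0$, which completes the proof.

The same identities determine the linear part of the flux when it exists. If $c\in\cV_0$ is a
step, then $\Eu^2c=\partial_ub$ for a step $b$ with $m(b)=-\No$. Equations \eqref{casimir2} and
\eqref{step} give $j_Y(c)=\frac1{16\pi G}\int_\cS\No\cdot\sK Y$, in agreement with
\eqref{fluxes}.

\section{Discussion}

We end with the scope of these results and the questions that they leave open.

\paragraph{Choice of frame} The proof of \eqref{algebra} uses only the transformation laws of
$\ell$ and $\sC$, so the prescription is not unique. For the falloffs \eqref{scattering} with
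electric memory, a constant rescaling $\ell\to\lambda\ell$ shifts the generalized BMS flux by
$-\frac{\ln\lambda}{16\pi G}\int_\cS\tau\cdot\sK Y$. This is a multiple of the logarithmic soft
charge of \cite{CLP}, and it transforms in the coadjoint representation by itself. One may also
adjoin the ADM momentum to the phase space and build $\ell$ from it. At fixed nonzero ADM mass,
the fluxes just mentioned are then polynomial in the shear. There is no conflict with
Section~\ref{sec:nogo}, because this momentum is an additional datum that is not Lorentz
invariant. The field $\varphi$ plays the same role in \eqref{ellphi}.

\paragraph{Beyond polyhomogeneous falloffs} A bound $\hat C=O(1/u)$ alone cannot replace
\eqref{poly}. Let $\chi$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on
$[1,\infty)$. The shears $c_L=\chi(u)\chi(L/u)\,t/u$ have compact support, and
$u\,\Eu^jD^nc_L$ is bounded uniformly in $L$. Their standard superrotation flux is
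$-\frac{\ln L}{16\pi G}\int_\cS t\cdot\sK Y+O(1)$. No extension of the standard flux is
therefore locally bounded with respect to these weighted norms.

\paragraph{Soft and hard sectors} Equation \eqref{algebrasplit} gives the transformation of each
sector under the full symmetry. It does not say that the two sectors Poisson commute. That
further property, used in \cite{DR} to derive OPEs and discussed in \cite{CL21,DNR}, requires
treating the soft modes as independent variables, and we have not addressed it. The corner
terms in \eqref{Theta} were chosen for covariance, as in \cite{CP20}; we have not derived them
from a bulk action.

\paragraph{Scattering} Our analysis is classical and treats the shear on $\scri^+$ as free data.
In a given scattering problem, the tails are fixed by the momenta of the particles \cite{SSS},
and Section~\ref{sec:nogo} does not exclude counterterms built from those momenta. The ADM
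momentum is common to $\scri^+$ and $\scri^-$, so it provides a single subtraction scheme for
both. It would be interesting to combine it with the conservation law of \cite{CR26}, in order
to obtain a Lorentz covariant form of the finite part of the subleading soft theorem.

\end{document}
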